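\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\PRev}{PRev}

\title{Correlation-Robust Selling to a Unit-Demand Buyer Is Inapproximable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to a unit-demand buyer. She knows the distribution of his value for each item, but not their correlation. I determine how well her optimal worst-case revenue can be approximated. Selling one item achieves a factor $n$, and a factor $n^{1-\varepsilon}$ is NP-hard, both for item prices and for arbitrary randomized mechanisms. This holds even for regular marginals with finite support. The previous bound was $n^{1/2-\varepsilon}$ and covered only item prices. I also show that lotteries can guarantee $\Omega(n/\log^2 n)$ times as much as prices.
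\end{abstract}

\section{Introduction}

A seller with many products can often estimate the demand for each of them. Estimating how a buyer's values move together is much harder. \citet{carroll} therefore proposed ranking mechanisms by their worst revenue over all joint distributions with the known marginals. For a buyer with additive values, he proved that selling each item at its monopoly price is optimal. When the buyer wants only one item, a cheap product can draw him away from an expensive one, and that solution breaks down. Can the seller still work out, even roughly, how much revenue she can secure?

The best answer so far is due to \citet{babaioff}. With $n$ items, they show that the best \emph{item prices} are NP-hard to approximate within $n^{1/2-\varepsilon}$. They also show that prices come within a constant factor of every mechanism when the marginals have monotone hazard rates. This leaves three questions. What is the right exponent, given that a factor $n$ is easy? Does the problem become tractable if the seller may offer lotteries? And can an efficient algorithm find prices within a constant factor of the optimum for \emph{regular} marginals? The last is their main open problem (Open Question 1.4). The second has a plausible positive answer, since lotteries make the seller's problem convex, and for an explicitly listed joint distribution it is a small linear program.

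Theorem~\ref{thm:hard} settles the first two questions. Approximation within $n^{1-\varepsilon}$ is NP-hard for item prices and for unrestricted mechanisms alike. From any graph I construct marginals for which the best prices reveal the graph's clique number, while the best mechanism reveals its chromatic number. These marginals have finite support and are regular, so the third question has a negative answer for finite supports.

The method has a parallel in \citet{higueras}, who studies which consumer data a regulator can safely release when she knows only the marginal distributions of values and labels. He bounds what every coupling can do by observing that a group cannot hold more consumers of a given value than the whole market does. He builds a harmful coupling by carving out of the given distribution \emph{extreme markets}, in which the seller is indifferent among all prices in the support. I follow him in using extreme markets. A union bound protects the seller's menu against every coupling. For the harmful coupling, I carve all $n$ marginals at once into pieces that are almost extreme markets, and tie together matching pieces of different items. The main difficulty is to use up each marginal exactly while creating few pieces.

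Theorem~\ref{thm:gap} shows that lotteries can guarantee $\Omega(n/\log^2 n)$ times as much as prices, which is the largest possible ratio up to the logarithms. The ratio is also unbounded for continuous regular marginals. So for that class too, no prices come within a constant factor of the best mechanism. One reading of Open Question 1.4 is not resolved here: continuous regular marginals, with prices compared only against other prices.

Section~\ref{sec:model} sets up the problem and Section~\ref{sec:results} contains the two theorems. Section~\ref{sec:ext} treats buyers who want several items, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Related Literature}

\citet{gravin} extend Carroll's theorem to a buyer with a budget, and point to non-additive values and computational complexity as next questions. \citet{bei}, \citet{he} and \citet{zhang} apply the same criterion to single-item auctions, where the unknown correlation is across bidders. The closest paper is \citet{babaioff}. Their hardness result, like mine, encodes a graph in widely separated values. To my knowledge, no hardness result was known for the optimal correlation-robust mechanism for a unit-demand buyer.

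With a known prior, prices are within a constant factor of the best mechanism if values are independent \citep{chawla}. They can be arbitrarily worse if values are correlated \citep{briest}. The latter separation uses one chosen joint distribution, whereas the lotteries in Theorem~\ref{thm:gap} must do well against all couplings.

Extreme markets were introduced by \citet{bbm}. Amplifying hardness through graph products is a standard technique. \citet{cln} apply it to semi-induced matchings and to pricing with a known prior, and my Lemma~\ref{lem:tri} is an instance of their argument. \citet{chhk} use products to relate biclique covers to the chromatic number. A cover does not suffice here, because a coupling must reproduce the marginals exactly. Lemma~\ref{lem:dec} supplies an exact fractional decomposition, similar in kind to the partition bound of \citet{jain}.

\section{Model}\label{sec:model}

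A seller (she) has $n$ items, and a buyer (he) wants at most one. His values are $v\in\mathbb R^n_+$. The seller knows the marginals $F=(F_1,\dots,F_n)$, which have bounded supports. Nature chooses a \emph{coupling}, that is, a joint distribution with these marginals. In computational statements the supports are finite, and values and probabilities are rationals written in binary.

\subsection{Mechanisms}

A \emph{lottery} is a vector $x\in\mathbb R^n_+$ with $\sum_i x_i\le1$. A \emph{mechanism} is a finite menu of lotteries with prices, $(x,P)$, that includes $(0,0)$. The buyer picks an entry that maximizes $x\cdot v-P$. With finite supports, this covers every incentive compatible and individually rational mechanism. All bounds below hold however ties are broken.

The \emph{guarantee} of a mechanism is the infimum of its expected revenue over couplings. Let $\Rev(F)$ be the supremum of the guarantee over mechanisms. An \emph{item pricing} is a menu whose entries, apart from $(0,0)$, each deliver one item for sure. Let $\PRev(F)$ be the supremum over item pricings.

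\subsection{Regular Marginals}

A distribution with finite support $w_1<\dots<w_r$ is \emph{regular} if its virtual values
\[
w_j-(w_{j+1}-w_j)\frac{\Pr(v>w_j)}{\Pr(v=w_j)}
\]
are nondecreasing in $j$, the last one being $w_r$ \citep{elkind}. The \emph{extreme market} on a finite set $S\subset\mathbb R_{++}$ is the distribution on $S$ with $\Pr(v\ge w)=\min S/w$ for every $w\in S$. Its virtual values are zero except at the top, so it is regular.

A distribution is \emph{continuous regular} if it is the law of $v(z)$, where $z$ is uniform on $(0,1)$, $v$ is continuous and nonincreasing, and the revenue curve $zv(z)$ is concave. This allows an atom at the top, as in the truncated equal-revenue distribution.

\subsection{Selling One Item}

Let $R_i=\sup_p p\Pr(v_i\ge p)$ and $R^*=\max_iR_i$.

\begin{lemma}\label{lem:easy}
With finite supports, $R^*\le\PRev(F)\le\Rev(F)\le\sum_iR_i\le nR^*$. If all values lie in $[1,\bar v]$, then also $\Rev(F)\le(1+\ln\bar v)R^*$.
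\end{lemma}

\begin{proof}
Offering only the best item secures $R^*$. \citet{carroll} proves that no mechanism guarantees more than $\sum_iR_i$ against an additive buyer. Such a buyer would choose from our menus exactly as ours does, so the same bound applies. Under the comonotone coupling, $\Pr(\max_iv_i\ge t)\le\min\{1,R^*/t\}$. Integrating over $[0,\bar v]$ gives the last claim.
\end{proof}

\section{Results}\label{sec:results}

The main result is that the factor $n$ in Lemma~\ref{lem:easy} is essentially the best an efficient algorithm can achieve.

\begin{theorem}\label{thm:hard}
Fix $\varepsilon\in(0,1/2)$. Even when every marginal is an extreme market, it is NP-hard to distinguish
\begin{enumerate}
\item[(i)] $\Rev(F)\le n^{\varepsilon}$ from $\Rev(F)\ge n^{1-\varepsilon}$;
\item[(ii)] $\PRev(F)\ge n^{1-\varepsilon}$ from $\PRev(F)\le n^{\varepsilon}$.
\end{enumerate}
\end{theorem}

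Both parts use the same instances. Let $H$ be a graph on $\{1,\dots,n\}$. Define a matrix $M$ by $M_{i\ell}=0$ if $i$ and $\ell$ are adjacent, and $M_{i\ell}=1$ otherwise. In particular, $M_{ii}=1$. Put $K=4n$, and let $F^H_i$ be the extreme market on
\[
\{1\}\cup\{K^\ell: M_{i\ell}=1\}.
\]
Thus item $i$ can take its own value $K^i$, but never the value $K^\ell$ of a neighbor $\ell$.

Given a graph $G$ on $N\ge2$ vertices, its \emph{lexicographic power} $G^k$ has the $k$-tuples of vertices of $G$ as its vertices. Two tuples are adjacent if their entries are adjacent in $G$ at the first coordinate where they differ. I write $\omega$, $\chi$ and $\alpha$ for the clique, chromatic and independence numbers.

\begin{proposition}\label{prop:main}
Let $H=G^k$, so that $n=N^k$, and let $\omega=\omega(G)$ and $\chi=\chi(G)$. Then
\[
\tfrac14\,\omega^k\le\PRev(F^H)\le5kN^2\omega^k,
\qquad
\tfrac14\Big(\frac{\chi}{1+\ln N}\Big)^k\le\Rev(F^H)\le9k^3N(2\chi)^k .
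\]
\end{proposition}

\begin{proof}[Lower bounds in Proposition~\ref{prop:main}]
Take any graph $H$ and any nonempty set $U$ of items, and let $a=\alpha(H[U])$. For each independent set $I\subseteq U$, offer the lottery that delivers each item of $I$ with probability $1/a$, at the price $\sum_{i\in I}K^i/(2a)$. The buyer chooses $I$ to maximize $\sum_{i\in I}(v_i-K^i/2)$.

Fix $i\in U$ and any coupling. Suppose that $v_i\ge K^i$ and that every neighbor $j$ of $i$ has $v_j\le K^{i-1}$. Adding $i$ to a set and deleting its neighbors then raises the sum by at least $K^i/2-nK^{i-1}>0$. So the chosen set contains $i$.

A neighbor never has the value $K^i$, so it exceeds $K^{i-1}$ with probability at most $K^{-i-1}$. Hence $i$ is chosen with probability at least $K^{-i}-nK^{-i-1}\ge K^{-i}/2$. Summing the payments over $i\in U$ gives
\begin{equation}\label{eq:menu}
\Rev(F^H)\ge\frac{|U|}{4\,\alpha(H[U])}.
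\end{equation}
If $U$ is a clique, the menu is an item pricing. The $k$th power of a maximum clique of $G$ is a clique of $G^k$, which gives the bound on $\PRev$.

For the bound on $\Rev$, let $W$ maximize $|W|/\alpha(G[W])$ over nonempty vertex sets of $G$, and call the maximum $\rho$. Color $G$ by repeatedly removing a maximum independent set. When $m$ vertices remain, at least $m/\rho$ are removed, so $\chi\le\rho(1+\frac12+\dots+\frac1N)\le\rho(1+\ln N)$. Take $U=W^k$. The first coordinates of an independent set of tuples form an independent set, and induction gives $\alpha(H[U])\le\alpha(G[W])^k$. Now \eqref{eq:menu} yields $\Rev(F^H)\ge\rho^k/4$.
\end{proof}

The upper bounds are proved in Appendix~\ref{app:upper}. Call $A\times T$ a \emph{rectangle} of $M$ if $M_{i\ell}=1$ for all $i\in A$ and $\ell\in T$. Nature can make the items in $A$ move together through the values $K^\ell$, $\ell\in T$. On that piece of the distribution the seller in effect has a single good and faces an almost extreme market, so lotteries cannot help her. Nature therefore wants to write $M$ as a combination of rectangles with small total weight. The next example shows why a coloring does not immediately provide one.

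\begin{example}
Let $H$ have three vertices and the single edge $\{1,2\}$. Then
\[
M=\begin{pmatrix}1&0&1\\0&1&1\\1&1&1\end{pmatrix}.
\]
The color classes $\{1,3\}$ and $\{2\}$ give two rectangles that cover the diagonal. They miss the entries $(2,3)$ and $(3,2)$, so part of the marginals of items 2 and 3 is left unassigned. The rectangles $\{1,3\}^2$ and $\{2,3\}^2$ cover every 1, but they cover $(3,3)$ twice. That would require item 3 to take the value $K^3$ more often than it does. In $G^k$ there are many such entries, and Lemma~\ref{lem:dec} assigns all of them exactly at little cost.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
I use the theorems of \citet{hastad} and \citet{feige}, as derandomized by \citet{zuckerman}. For each $\delta\in(0,1/2)$, the following problems on $N$-vertex graphs are NP-hard under polynomial-time many-one reductions:
\begin{itemize}
\item distinguishing $\chi\le N^\delta$ (yes) from $\chi\ge N^{1-\delta}$ (no);
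\item distinguishing $\omega\ge N^{1-\delta}$ (yes) from $\omega\le N^\delta$ (no).
\end{itemize}
Set $\delta=\varepsilon/2$ and $k=\lceil8/\varepsilon\rceil$. The numbers in $F^{G^k}$ have $O(n\log n)$ bits, so the instance can be built in polynomial time. Let $N$ be large. If the relevant graph parameter is at most $N^\delta$, the upper bound in Proposition~\ref{prop:main} is at most $N^{\delta k+3}\le n^\varepsilon$. If it is at least $N^{1-\delta}$, the lower bound is at least $N^{(1-\varepsilon)k}=n^{1-\varepsilon}$.
\end{proof}

Theorem~\ref{thm:hard} has three further consequences, each valid for every fixed $\varepsilon\in(0,1)$.

\begin{corollary}\label{cor:range}
Unless $\mathrm P=\mathrm{NP}$, neither $\Rev$ nor $\PRev$ can be approximated in polynomial time within $n^{1-\varepsilon}$, or within $(1+\ln\bar v)^{1-\varepsilon}$ when values lie in $[1,\bar v]$.
\end{corollary}

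Indeed, the hard instances have $\ln\bar v=n\ln(4n)$. Both bounds of Lemma~\ref{lem:easy} thus have the optimal exponent.

\begin{corollary}\label{cor:search}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds item prices with guarantee at least $\PRev(F)/n^{1-\varepsilon}$ for all regular marginals with finite support.
\end{corollary}

To see this, use the instances of Theorem~\ref{thm:hard}(ii) with $\varepsilon/4$. Lemma~\ref{lem:price} computes from any prices $p$ a number $t(p)$ such that $t(p)+3$ bounds their guarantee. By Lemma~\ref{lem:tri}, $t(p)+3\le n^{\varepsilon/4}$ in a no-instance. In a yes-instance, the algorithm's prices have $t(p)+3\ge n^{3\varepsilon/4}$.

\begin{corollary}\label{cor:cert}
Unless $\mathrm{NP}=\mathrm{coNP}$, there is no family of mechanisms with polynomial-length descriptions and polynomial-time computable guarantees that contains, for every $F$, a mechanism guaranteeing $\Rev(F)/n^{1-\varepsilon}$.
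\end{corollary}

Such a mechanism would be a short certificate for a no-instance of Theorem~\ref{thm:hard}(i) with $\varepsilon/4$. So even a seller with unlimited time to search cannot always find a good mechanism that is short and easy to evaluate.

\subsection{The Value of Lotteries}

Proposition~\ref{prop:main} ties prices and lotteries to different graph parameters. The second main result shows how far apart they can be. It needs no complexity assumption.

\begin{theorem}\label{thm:gap}
\begin{enumerate}
\item[(i)] For every $n\ge2$, there are $n$ extreme markets with $\Rev(F)/\PRev(F)=\Omega(n/\log^2n)$.
\item[(ii)] For every $m\ge2$, there are $n$ continuous regular marginals, with $\log\log n=\Theta(m)$, such that $\Rev(F)/\PRev(F)=\Omega(m/\log^2m)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:gap}. Under item prices, a buyer who likes both a cheap and an expensive item takes the cheap one. The menu behind \eqref{eq:menu} lets him keep a chance at the cheap item and pay extra for a chance at the expensive one. This is affordable for the seller when independent sets are small, while prices do badly when cliques are small. A random graph has both properties.

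\section{Extensions}\label{sec:ext}

Suppose the buyer wants up to $d$ items, where $1\le d\le n$. Lotteries are now vectors $x\in[0,1]^n$ with $\sum_ix_i\le d$, and $\Rev_d$ denotes the optimal guarantee. The case $d=n$ is Carroll's. The next result shows how the difficulty fades between the two cases.

\begin{proposition}
Selling the $d$ items with the largest $R_i$ separately approximates $\Rev_d$ within $n/d$. For fixed $\varepsilon\in(0,1)$ and any fixed integer $c\ge0$, approximating $\Rev_d$ within $(n/d)^{1-\varepsilon}$ is NP-hard on instances with $d=(n/d)^c$.
\end{proposition}

\begin{proof}
Those items secure at least $(d/n)\sum_iR_i$, and $\Rev_d\le\sum_iR_i$ as in Lemma~\ref{lem:easy}.

For hardness, let $F'$ consist of $d$ copies of a unit-demand instance $F$. It suffices to show that $\Rev_d(F')=d\Rev(F)$. Running a unit-demand menu separately on each copy earns at least $d$ times its guarantee. Conversely, Nature may give all copies of an item the same value. Given a menu for $F'$, add up the probabilities of the copies of each item, and divide these sums and all prices by $d$. The result is a unit-demand menu that induces the same choices and earns $1/d$ of the revenue.
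\end{proof}

\section{Conclusion}\label{sec:concl}

Ignorance of correlation makes the seller's problem easy when the buyer is additive. I have shown that with unit demand it makes the problem essentially as hard to approximate as it can be. Lotteries can raise the guarantee by a nearly linear factor, but they do not make it easier to compute.

The reductions rely on gaps in the supports, which continuous regular distributions do not have. For those distributions, it remains open whether prices within a constant factor of the best prices can be found in polynomial time.

\appendix

\section{Proof of the Upper Bounds in Proposition~\ref{prop:main}}\label{app:upper}

\subsection{Notation}

For a nonempty set $A$ of items and $\ell\in\{0,\dots,n\}$, let $v(A,\ell)$ be the profile with value $K^\ell$ on $A$ and value $1$ elsewhere. Given a mechanism, $P(A,\ell)$ is the payment at this profile.

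For a nonnegative matrix $X$, let $\|X\|$ be the least total weight $\sum_sw_s$ of a \emph{decomposition}
\[
X=\sum_sw_s\mathbf 1_{A_s}\mathbf 1_{T_s}^{\top},\qquad w_s>0,\quad A_s,T_s\ne\emptyset .
\]
This quantity is subadditive and positively homogeneous, and $\|X\otimes Y\|\le\|X\|\,\|Y\|$. A $0/1$ matrix with $N$ rows has $\|X\|\le N$. I write $I$ and $J$ for the identity and all-ones matrices of the size the context requires, so $\|J\|=1$.

A \emph{triangular sequence} of $M$ is a list $(i_1,\ell_1),\dots,(i_t,\ell_t)$ with $M_{i_s\ell_s}=1$ for all $s$, and $M_{i_s\ell_{s'}}=0$ whenever $s<s'$. Let $\tau(M)$ be the greatest length of such a list. Finally, $M_k$ is the matrix of $G^k$, and $M_0=(1)$.

\subsection{Outline of the Proof}
\begin{itemize}
\item \textbf{Step 1} turns a decomposition into a coupling, and shows that $\Rev(F^H)\le\|M\|+2$.
\item \textbf{Step 2} shows that $\PRev(F^H)\le\tau(M)+3$ and bounds $\tau(M_k)$.
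\item \textbf{Step 3} bounds $\|M_k\|$.
\end{itemize}

\subsection{Step 1}

\begin{lemma}\label{lem:ray}
For every mechanism and every nonempty $A$,
\[
\sum_{\ell=1}^nK^{-\ell}\big(P(A,\ell)-1\big)^+\le\frac K{K-1}.
\]
\end{lemma}

\begin{proof}
At $v(A,\ell)$, let $a_\ell$ be the probability of receiving an item in $A$, and let $u_\ell$ be the buyer's utility. Optimality of his choices implies that $a_\ell$ is nondecreasing, that $u_0\ge0$, and that $u_\ell\ge u_{\ell-1}+(K^\ell-K^{\ell-1})a_{\ell-1}$. Therefore
\begin{align*}
P(A,\ell)-1\le(K^\ell-1)a_\ell-u_\ell
&\le\sum_{j=1}^\ell(K^j-K^{j-1})(a_\ell-a_{j-1})\\
&=\sum_{j=1}^\ell(K^j-1)(a_j-a_{j-1}).
\end{align*}
The last sum is nonnegative. Multiply by $K^{-\ell}$ and add over $\ell$. The coefficient of $a_j-a_{j-1}$ is at most $K^j\sum_{\ell\ge j}K^{-\ell}\le K/(K-1)$, and these increments add up to at most $1$.
\end{proof}

\begin{lemma}\label{lem:couple}
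For every decomposition of $M$, there is a coupling of $F^H$ under which each mechanism earns at most
\begin{equation}\label{eq:couple}
2+\sum_sw_s\Big(1-\frac1K\Big)\sum_{\ell\in T_s}K^{-\ell}\big(P(A_s,\ell)-1\big)^+ .
\end{equation}
In particular, $\Rev(F^H)\le\|M\|+2$.
\end{lemma}

\begin{proof}
If $M_{i\ell}=1$, the mass of $F^H_i$ at $K^\ell$ equals $(1-1/K)K^{-\ell}+e_{i\ell}$ for some $e_{i\ell}\in[0,K^{-\ell-1}]$. Build the coupling in three parts.
\begin{itemize}
\item For each $s$ and each $\ell\in T_s$, put mass $w_s(1-1/K)K^{-\ell}$ on $v(A_s,\ell)$.
\item For each pair with $M_{i\ell}=1$, put mass $e_{i\ell}$ on $v(\{i\},\ell)$.
\item Put the remaining mass on the all-ones profile.
\end{itemize}
Because the decomposition is exact, the first two parts give each item the correct mass at every value above $1$. Each of their profiles has some value above $1$, so their total mass is at most $\sum_i\Pr(v_i>1)\le n/K<1$. The construction is therefore a coupling.

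Bound each payment $P$ by $1+(P-1)^+$. At the all-ones profile, $P\le1$. By Lemma~\ref{lem:ray}, the second part contributes at most $n/(K-1)\le1$ to the expectation of $(P-1)^+$. This proves \eqref{eq:couple}. By the same lemma, the term for $s$ in \eqref{eq:couple} is at most $w_s$.
\end{proof}

\subsection{Step 2}

Fix item prices $p$, with $p_i=\infty$ if item $i$ is not offered. Let $C_\ell=\{i:M_{i\ell}=1\}$ and $c_\ell=\min_{i\in C_\ell}p_i$. Call $\ell$ \emph{productive} if $K^{\ell-1}<c_\ell\le K^\ell$. Let $t(p)$ be the number of productive indices.

\begin{lemma}\label{lem:price}
The guarantee of $p$ is at most $t(p)+3$, and $t(p)\le\tau(M)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:couple} to the decomposition of $M$ into its columns $C_\ell\times\{\ell\}$. If the buyer pays more than $1$ at $v(C_\ell,\ell)$, he buys a cheapest item of $C_\ell$ and pays $c_\ell\le K^\ell$. So a productive index contributes at most $1$ to the sum in \eqref{eq:couple}, and any other index contributes at most $1/K$. Since $n/K\le1$, the first claim follows.

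Let $\ell_1<\dots<\ell_t$ be the productive indices, and let $i_s$ be a cheapest item of $C_{\ell_s}$. For $s<s'$ we have $p_{i_s}\le K^{\ell_s}\le K^{\ell_{s'}-1}<c_{\ell_{s'}}$, so $i_s\notin C_{\ell_{s'}}$. The pairs $(i_s,\ell_s)$ thus form a triangular sequence.
\end{proof}

Let $E$ be the adjacency matrix of $G$, and let $B=J-I-E$. The definition of $G^k$ gives
\begin{equation}\label{eq:rec}
M_k=I\otimes M_{k-1}+B\otimes J .
\end{equation}

\begin{lemma}\label{lem:tri}
$\tau(M_k)+3\le5kN^2\omega^k$.
\end{lemma}

\begin{proof}
Sort the terms of a triangular sequence by the block of \eqref{eq:rec} in which they lie. An off-diagonal block is constant, so it holds at most one term. A diagonal block holds at most $\tau(M_{k-1})$ terms. If the diagonal blocks of two distinct vertices both hold terms, then an off-diagonal block joining them contains a zero, so the vertices are adjacent. At most $\omega$ diagonal blocks are therefore used. Hence $\tau(M_k)\le\omega\,\tau(M_{k-1})+N^2$. With $\tau(M_0)=1$, this gives $\tau(M_k)\le(1+kN^2)\omega^k$.
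\end{proof}

Lemmas~\ref{lem:price} and~\ref{lem:tri} prove the upper bound on $\PRev$.

\subsection{Step 3}

\begin{lemma}\label{lem:hash}
In every dimension, $\|J-I\|\le4$ and $\|\tfrac12(I+J)\|\le2$. Moreover, $\|I+J/j\|\le4j$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
For a uniformly random set $A$ of indices, $\mathbf 1_A\mathbf 1_{A^c}^\top$ has expectation $(J-I)/4$. This gives the first bound.

Next, put each index independently in one of $j+1$ equally likely bins. The matrix that indicates whether two indices share a bin is a sum of at most $j+1$ rectangles. Its expectation is $\frac j{j+1}(I+J/j)$. The case $j=1$ gives the second bound, and in general $\|I+J/j\|\le(j+1)^2/j\le4j$.
\end{proof}

The next lemma makes no use of a coloring. It will pay for the entries that the coloring leaves behind.

\begin{lemma}\label{lem:comp}
$\|2J-M_j\|\le5j^2N$ for every $j\ge1$.
\end{lemma}

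\begin{proof}
The matrix $J-M_j$ is the adjacency matrix of $G^j$. Splitting it by the first coordinate $t$ at which two tuples differ gives $J-M_j=\sum_{t=1}^jI\otimes E\otimes J$, where the outer factors have sizes $N^{t-1}$ and $N^{j-t}$. Add $J/j$ to each term:
\[
2J-M_j=\sum_{t=1}^j\Big[(I+J/j)\otimes E\otimes J+\tfrac1j\,J\otimes(J-E)\otimes J\Big].
\]
All the factors are nonnegative. By Lemma~\ref{lem:hash}, each bracket has a decomposition of weight at most $4jN+N/j\le5jN$.
\end{proof}

\begin{lemma}\label{lem:dec}
$\|M_k\|\le7k^3N(2\chi)^k$.
\end{lemma}

\begin{proof}
Fix an optimal coloring of $G$. Let $Q_{ab}=1$ if $a$ and $b$ have the same color, and $Q_{ab}=0$ otherwise. Applying Lemma~\ref{lem:hash} within each color class gives
\[
\|\tfrac12(I+Q)\|\le2\chi,\qquad\|\tfrac12(Q-I)\|\le2\chi .
\]
Color classes are independent sets, so $B-(Q-I)$ is a $0/1$ matrix. For $1\le j\le k$, equation \eqref{eq:rec} can be rewritten as
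\[
M_j=\tfrac12(I+Q)\otimes M_{j-1}+\tfrac12(Q-I)\otimes(2J-M_{j-1})+\big(B-(Q-I)\big)\otimes J .
\]
Every factor here is nonnegative. Lemma~\ref{lem:comp} and $\|2J-M_0\|=1$ now give
\[
\|M_j\|\le2\chi\|M_{j-1}\|+2\chi\cdot5k^2N+N\le2\chi\big(\|M_{j-1}\|+6k^2N\big).
\]
Since $\|M_0\|=1$, iterating yields $\|M_k\|\le(2\chi)^k(1+6k^3N)$.
\end{proof}

Lemmas~\ref{lem:couple} and~\ref{lem:dec} give $\Rev(F^H)\le9k^3N(2\chi)^k$. This completes the proof of Proposition~\ref{prop:main}. \qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

\begin{proof}[Part (i)]
Let $H$ be a uniformly random graph on $n$ vertices, and let $t=\lceil8\log_2n\rceil+5$. A triangular sequence has distinct rows and distinct columns. One of length $t$ therefore requires $t(t-1)/2$ distinct zero entries, and hence at least $t(t-1)/4$ specified edges. So
\[
\Pr(\tau(M)\ge t)\le n^{2t}2^{-t(t-1)/4}\le2^{-t},\qquad
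\Pr(\alpha(H)\ge t)\le n^t2^{-t(t-1)/2}\le2^{-t}.
\]
Some $H$ avoids both events. For this graph, \eqref{eq:menu} gives $\Rev(F^H)\ge n/(4t)$, and Lemma~\ref{lem:price} gives $\PRev(F^H)\le t+2$.
\end{proof}

\begin{proof}[Part (ii)]
A clique yields a triangular sequence of the same size. So by part (i), there is a graph $G$ on $\{1,\dots,m\}$ whose independence number $\alpha$ and clique number $\omega$ are both $O(\log m)$.

\emph{The marginals.} In this proof, let $K=128m$. Define $n_1=K$ and $n_{h+1}=n_h^3$. For $h\le m$, put $r_h=1/n_h$ and $N_h=n_1+\dots+n_h\le2n_h$. Set $N_0=0$ and $r_{m+1}=0$. Group $h$ consists of the items $N_{h-1}+1,\dots,N_h$, so $n=N_m$ and $\log\log n=\Theta(m)$. Item $i$ in group $g$ has the quantile function $v_i(z)=o_i(z)+T_g(z)$, where
\[
o_i(z)=\min\{r_g/z,\,K^i\},\qquad
T_g(z)=2\sum_{\substack{h>g\\ h\text{ not adjacent to }g}}\min\{r_h/z,\,K^{N_h}\}.
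\]
The revenue curve $zv_i(z)$ is a sum of concave functions, so the marginal is continuous regular. Also, $T_g(z)\le4r_{g+1}/z$ and $v_i(z)\le2r_g/z$.

\emph{Lotteries.} Call two distinct items neighbors if their groups are equal or adjacent. Independent sets of items have size at most $\alpha\le m$. Use the menu behind \eqref{eq:menu} with all items, $a=\alpha$, and the present $K$. An item $j$ in group $h$ is chosen whenever $v_j\ge K^j$ and every neighbor $i$ satisfies
\begin{equation}\label{eq:quiet}
v_i-K^i/2<K^j/(2m).
\end{equation}
The event $v_j\ge K^j$ has probability at least $r_h/K^j$. It remains to bound the probability that \eqref{eq:quiet} fails.

A neighbor $i>j$ can violate \eqref{eq:quiet} only if $v_i\ge K^i/2$, which has probability at most $4r_h/K^i$. These probabilities add up to at most $r_h/(4K^j)$.

For a neighbor $i<j$, the function $v_i$ has no $T$-term indexed by $h$. Hence $v_i(z)\le5K^{j-1}+4r_{h+1}/z$. Since $5K^{j-1}\le K^j/(4m)$, a violation has probability at most $16m\,r_{h+1}/K^j$. There are at most $2n_h$ such neighbors, and $r_{h+1}\le r_h^3$. So these probabilities also add up to at most $r_h/(4K^j)$.

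Thus, under every coupling, $j$ is chosen with probability at least $r_h/(2K^j)$. The menu guarantees $\sum_hn_hr_h/(4\alpha)=m/(4\alpha)$.

\emph{Prices.} Fix prices $p$, and let Nature use the same $z$ for all items. Call item $j$ in group $h$ \emph{low} if $p_j\le2K^{N_{h-1}}$, and \emph{high} if $p_j>2K^{N_h}$. A group is \emph{live} if it contains an item that is not high. It is \emph{shadowed} if some earlier group that is not adjacent to it is live. I split the items into three classes.

First, the low items of group $h$ together earn at most
\[
\int_0^1\min\{2r_h/z,\,2K^{N_{h-1}}\}\,dz=2r_h\big(1+\ln n_h+N_{h-1}\ln K\big)\le\frac8{\sqrt{n_h}}.
\]
The sum over $h$ is at most $2$.

Second, consider an item $j$ in group $h$ that is high, or that is not low and lies in a shadowed group. I claim that it sells only if $T_h(z)\ge p_j/2$. If $j$ is high, this follows from $o_j\le K^{N_h}<p_j/2$. Otherwise, some item $i$ in an earlier non-adjacent group has $p_i\le2K^{N_{h-1}}<p_j$. The buyer takes $j$ only if $v_j>v_i$, and $v_i\ge2o_j$ by construction. Then $T_h>o_j$, so $T_h>v_j/2\ge p_j/2$, which proves the claim. Item $j$ therefore sells only if $z\le8r_{h+1}/p_j$, and it earns at most $8r_{h+1}$. All such items together earn at most $\sum_h8n_hr_{h+1}\le1$.

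Third, every remaining item lies in a group that is live and not shadowed. These groups form a clique of $G$, and each earns at most $n_h\cdot2r_h=2$.

Hence $\PRev(F)\le2\omega+3$, while $\Rev(F)\ge m/(4\alpha)$.
\end{proof}

\end{document}
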